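# All degrees of freedom of the stable blow-up profile of the semilinear heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Zaag showed that for $p\ge 3$ the solutions of $u_t=\Delta u+|u|^{p-1}u$ with the stable blow-up profile have $N(N+1)/2$ degrees of freedom modulo bounded functions. We classify these solutions to every order, for every $p>1$. Two distinct solutions always differ at a finite order $k\ge2$, by an explicit term determined by a homogeneous polynomial of degree $k$. Every such polynomial occurs. The number of degrees of freedom modulo bounded functions is therefore exactly $\binom{N+m}{N}-N-1$, where $m=\lceil\frac{p+1}{p-1}\rceil$. Moreover, the final profile $u(\cdot,T)$, known to infinite order at the blow-up point, determines the solution.

## 1. Introduction

### 1.1 Setting

Fix $N\ge1$, $p>1$ and $T\in\mathbb R$. A *solution* is a classical solution of
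$$u_t=\Delta u+|u|^{p-1}u$$
in $C([t_0,T);BUC(\mathbb R^N))$, for some $t_0<T$. We identify solutions that agree for $t$ near $T$. By backward uniqueness they then agree wherever both are defined. Put
$$\beta=\tfrac1{p-1},\qquad \kappa=\beta^\beta,\qquad b=\tfrac{p-1}{4p},\qquad f(z)=\kappa(1+b|z|^2)^{-\beta}.$$
With $y=x/\sqrt{T-t}$ and $s=-\log(T-t)$, the function $w=w_u(y,s)=(T-t)^\beta u(x,t)$ solves
$$w_s+Aw=-\beta w+|w|^{p-1}w,\qquad A=-\Delta+\tfrac12y\cdot\nabla. \tag{1.1}$$
We write $\|\cdot\|_q$ for the norm of $L^q_\rho$, where $\rho=(4\pi)^{-N/2}e^{-|y|^2/4}$, and $\|\cdot\|=\|\cdot\|_2$. For $0\le \ell\le N$ let
$$\Psi_\ell(y,s)=\kappa-\frac{\kappa}{4ps}\sum_{i=1}^{\ell}(y_i^2-2).$$

**Definition.** $\mathbb B$ is the set of solutions $u$ such that $w_u$ is bounded and $w_u-\Psi_N=O(s^{-7/4})$ uniformly on compact sets. $\mathbb B'$ is the set of $u\in\mathbb B$ with $\|w_u(s)-f(\cdot/\sqrt s)\|_\infty\to0$.

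Solutions in $\mathbb B$ have the stable profile $f$ (Lemma 2.1). Solutions in $\mathbb B'$ are bounded outside every neighbourhood of $x=0$ (Lemma 2.2). For subcritical $p$, that is $(N-2)p<N+2$, $\mathbb B$ is the class $\mathbb B_{0,T}$ of [NZ], considered near time $T$.

Let $\mathcal P_k$ be the space of real homogeneous polynomials of degree $k$ on $\mathbb R^N$. Put
$$e^{-\tau\Delta}P=\sum_j\frac{(-\tau)^j}{j!}\Delta^jP,\qquad H_P=e^{-\Delta}P,\qquad \mu_k(s)=s^{-k}e^{(1-k/2)s}.$$
For $u,v\in\mathbb B$ we write $u\sim_m v$ if $\|w_u(s)-w_v(s)\|=O(\mu_{m+1}(s))$.

### 1.2 Previous results

The following is known for subcritical $p$.

* **Fermanian Kammerer and Zaag [FZ]** proved that either one Hermite degree $k\ge2$ dominates $w_u-w_v$, or $w_u-w_v$ decays faster than every exponential. They deduced that either $w_u-w_v\sim s^{-2}H_P$ with $0\ne P\in\mathcal P_2$, or $u\sim_2v$ (see [NZ, App. A.2]). For $N=1$ and $p\ge3$, they showed that the dilations of one solution describe all of $\mathbb B$ modulo bounded functions.
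* **Nguyen and Zaag [NZ]** proved in every dimension that each $P\in\mathcal P_2$ occurs. This gives a family with $N(N+1)/2$ parameters that meets every $\sim_2$-class. They bounded the remainder from above near $(0,T)$, and their bound shows that it is bounded when $p\ge3$. Ghoul, Nguyen and Zaag [GNZ] applied this family to the regularity of blow-up sets.

To my knowledge these are the best results on the question. They leave open whether all modes of degree $k\ge3$ occur, how many degrees of freedom there are for $1<p<3$, and whether distinct solutions can agree to infinite order. We settle all three questions.

### 1.3 New results

Near $(0,T)$ we use
$$\tau=T-t,\qquad r^2=|x|^2+\tau,\qquad \sigma=|\log r^2|.$$
For $u\in\mathbb B$ and small $x\ne0$, the limit $u(x,T)$ exists (Lemma 2.2).

**Theorem A (the difference of two solutions).** *Let $u,v\in\mathbb B$ be distinct. There are a unique $k\ge2$ and a unique $P\in\mathcal P_k\setminus\{0\}$ such that*
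$$w_u(s)-w_v(s)=\mu_k(s)\,\big(H_P+o(1)\big)\quad\text{in }L^2_\rho. \tag{1.2}$$
*Moreover, as $r\to0$, with $\tau=0$ allowed,*
$$u(x,t)-v(x,t)=\frac{e^{-\tau\Delta}P(x)+o(r^k)}{\sigma^k}\left(\tau+\frac{b|x|^2}{\sigma}\right)^{-\frac p{p-1}}. \tag{1.3}$$

We call $(k,P)$ the *leading term* of $u-v$. Thus $u\sim_mv$ if and only if $u=v$ or $k>m$.

Let $\mathcal X_m=\mathcal P_2\times\dots\times\mathcal P_m$, with $\mathcal X_1$ a point. Its dimension is
$$D_m=\binom{N+m}{N}-N-1.$$
Call a family $(u_\lambda)$ in $\mathbb B$ *continuous* if $u_\lambda$ is defined on $[t_\lambda,T)$ and $\lambda\mapsto(t_\lambda,u_\lambda(t_\lambda))\in\mathbb R\times BUC$ is continuous.

**Theorem B (construction and classification to every order).** *There are solutions $U_{\mathbf P}\in\mathbb B'$, indexed by $\mathbf P\in\mathcal X_m$, $m\ge1$, with the following properties for each $m\ge2$. Write $W_{\mathbf P}=w_{U_{\mathbf P}}$.*

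*(a) $W_{(P_2,\dots,P_m)}-W_{(P_2,\dots,P_{m-1})}=\mu_m(s)\big(H_{P_m}+O(s^{-1/4})\big)$ in $L^2_\rho$.*

*(b) For each $u\in\mathbb B$ there is exactly one $\mathbf P\in\mathcal X_m$ with $u\sim_mU_{\mathbf P}$. For this $\mathbf P$ and small $r$,*
$$|u-U_{\mathbf P}|\le C\,r^{\,m+1-\frac{2p}{p-1}}\,|\log r|^{\frac p{p-1}-m-1}.$$

*(c) For each $v\in\mathbb B$ and $P\in\mathcal P_m\setminus\{0\}$ there is $u\in\mathbb B'$ such that $u-v$ has leading term $(m,P)$.*

*(d) The family $(U_{\mathbf P})_{\mathbf P\in\mathcal X_m}$ is continuous. If any continuous family, indexed by a second countable manifold, meets each $\sim_m$-class exactly once, then that manifold has dimension $D_m$.*

The construction and classification in [NZ] correspond to $m=2$ in (a) and (b).

**Theorem C (the exact number of degrees of freedom).** *Let $m_p=\lceil\frac{p+1}{p-1}\rceil$. For $u,v\in\mathbb B$ the following are equivalent:*

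1. *$u\sim_{m_p}v$;*
2. *$u-v\to0$ as $(x,t)\to(0,T)$;*
3. *$u-v$ is bounded near $(0,T)$;*
4. *$u(\cdot,T)-v(\cdot,T)$ is bounded near $0$.*

*Hence, modulo functions bounded near $(0,T)$, $\mathbb B$ has exactly $D_{m_p}$ degrees of freedom.*

For $p\ge3$ this number is $N(N+1)/2$. For every $p<3$ it is strictly larger, so the restriction $p\ge3$ in [FZ, NZ] is necessary for their count. For example, $p=2$ and $N=3$ give $16$ degrees of freedom rather than $6$.

**Theorem D (unique continuation from the singularity).**

*(a) Let $u,v\in\mathbb B$. Suppose that $u(x,T)-v(x,T)=O(|x|^j)$ for every $j$, as $x\to0$ in some nonempty open cone. Then $u=v$.*

*(b) Let $p$ be subcritical. Let $u,v$ be any two solutions, and let $0$ be a blow-up point of $u$ at time $T$, with any profile. If $\sup_{|x|^2\le T-t}|u-v|=O((T-t)^j)$ for every $j$, then $u=v$.*

The linear equation for $u-v$ has a potential of the scale-critical size $1/(T-t)$. Unique continuation theorems for bounded potentials, such as [Po], therefore do not apply. See [HZ] for the related question of superexponential convergence to a cylinder in mean curvature flow.

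### 1.4 Quoted results and borrowed ideas

Besides standard parabolic theory and Nelson's hypercontractivity [Ne], we quote two results.

**(K1)** For all $N\ge1$ and $p>1$, $\mathbb B'\neq\emptyset$. See [BK, MZ1], and [NZ, App. A.1] for this form.

**(K2)** Let $p$ be subcritical and let $0$ be a blow-up point of $u$ at time $T$. Then $w_u$ is bounded [GMS]. After a rotation and possibly a change of sign, $w_u-\Psi_\ell=O(s^{-2}\log s)$ uniformly on compact sets, for some $\ell\in\{0,\dots,N\}$. See [GK, FL, V], and [NZ, §1] for this form.

In the proofs, (K2) is used only for Theorem D(b).

Linearizing around an exact solution is the idea of [FZ, NZ]. The topological shooting comes from [BK, MZ1], and delayed smoothing in Gaussian spaces from [HV]. Moving the centre of the similarity variables follows [GK, MZ2]. Dirichlet quotients are classical in backward uniqueness [Gh, Po].

The main new steps are the frequency bound of §3, the recentred asymptotics of §4, and a shooting argument in $L^2_\rho$ that works in every degree (§5).

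## 2. Preliminaries

### 2.1 Linear facts

The operator $A$ is self-adjoint in $L^2_\rho$, with $\langle A\phi,\phi\rangle=\|\nabla\phi\|^2$. Its eigenvalues are $j/2$, $j\ge0$, with eigenspaces $E_j=\{H_P:P\in\mathcal P_j\}$ and orthogonal projections $\Pi_j$.

With $\partial_i^*=-\partial_i+y_i/2$ we have $A=\sum\partial_i^*\partial_i$ and
$$|y|^2-2N=8A+4\Delta+4\Delta^*.$$
Since $\Delta:E_j\to E_{j-2}$ has norm $O(j)$, it follows that
$$\||y|\phi\|^2\le C(\|\phi\|^2+\|\nabla\phi\|^2),\qquad \||y|^2\phi\|\le C(\|\phi\|+\|A\phi\|), \tag{2.1}$$
$$\Pi_k(|y|^2-2N)\Pi_k=4k\,\Pi_k. \tag{2.2}$$

Suppose that $g_s+Ag=cg$, where $|c(y,s)|\le\Lambda$ and $g$ is bounded on compact time intervals. Then
$$|g(s)|\le e^{\Lambda(s-s')}e^{-(s-s')A}|g(s')|\qquad(s\ge s'). \tag{2.3}$$
The semigroup $e^{-tA}$ is a contraction on each $L^q_\rho$. It maps $L^2_\rho$ to $L^q_\rho$ when $e^t\ge q-1$ [Ne]. By Mehler's formula it also maps $L^2_\rho$ to $L^\infty_{loc}$ and preserves polynomial bounds. So for $q<\infty$ and $R>0$ there are $L=L(q)\ge1$ and $C=C(N,q,R,\Lambda)$ with
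$$\|g(s)\|_q+\sup_{|y|\le R}|g(y,s)|\le C\|g(s-L)\|. \tag{2.4}$$

For $x\in\mathbb R^N$ put $g^x(y,s)=g(y+xe^{s/2},s)$. This operation commutes with $\partial_s+A$. In particular $w_u^x$ solves (1.1), and $u(x,t)=e^{\beta s}w_u^x(0,s)$.

If $w_1,w_2$ solve (1.1), then $g=w_1-w_2$ solves
$$g_s=(1-A+V)g,\qquad V=G(w_1,w_2), \tag{2.5}$$
where $G(a,a')=p\int_0^1|\lambda a+(1-\lambda)a'|^{p-1}d\lambda-p\beta$. The function $G$ is continuous, and it is smooth near $(\kappa,\kappa)$. On bounded sets,
$$G(a,a')=\frac p{2\kappa}(a+a'-2\kappa)+O\big(|a-\kappa|^2+|a'-\kappa|^2\big). \tag{2.6}$$

On compact time intervals after the initial time, parabolic regularity shows that $g_s$ and $Ag$ grow at most linearly in $y$. This justifies the $L^2_\rho$ computations below. In particular $\frac d{ds}\|\nabla g\|^2=2\langle Ag,g_s\rangle$.

### 2.2 From compact sets to the blow-up region

Write $y'=(y_1,\dots,y_\ell)$ and $\Phi_\ell=f(y'/\sqrt s)+\frac{\ell\kappa}{2ps}$. Then $|\Phi_\ell-\Psi_\ell|\le C|y|^4/s^2$.

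**Lemma 2.1.** *Let $w$ be a bounded solution of (1.1) for large $s$, with $w-\Psi_\ell=O(s^{-7/4})$ in $L^2$ of every ball. Then for large $s$ and all $y$,*
$$|w-\Phi_\ell|\le Cs^{-7/4}(1+|y|^3).$$

*Proof.* The function $\theta=w-\Phi_\ell$ solves
$$\theta_s+A\theta=(1+G(w,\Phi_\ell))\theta+\mathcal R,$$
where $\mathcal R$ is the residual of $\Phi_\ell$. Put $c=\ell\kappa/(2p)$ and $z=y'/\sqrt s$. Since $\frac12z\cdot\nabla f=f^p-\beta f$,
$$\mathcal R=\frac1s\Big(\Delta_z f+\frac12z\cdot\nabla f-\beta c\Big)+\Big(f+\frac cs\Big)^p-f^p+\frac c{s^2}.$$
At $z=0$ the terms of order $1/s$ add up to $(-c-\beta c+p\beta c)/s=0$. Hence $\mathcal R=O(|z|^2/s+s^{-2})$ for $|z|\le1$, and $\mathcal R=O(1/s)$ everywhere. Therefore $|\mathcal R|\le C(1+|y|^2)/s^2$.

Choose $\Lambda\ge1$ so that $|\theta|\le\Lambda$ and $G(w,\Phi_\ell)\le\frac18+\Lambda|\theta|$ for large $s$. Interior estimates give $\theta=O(s^{-7/4})$ uniformly on compact sets. Set
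$$\bar\theta=\eta Z^3+Z^\nu,\qquad Z=Ks^{-7/12}|y|,\qquad\eta=\frac1{16\Lambda},\qquad\nu=4\Lambda^2+4.$$
There are $R_1\ge1$ and $s_1$, independent of $K$, such that on $\Omega=\{|y|\ge R_1,\ s\ge s_1\}$ and for $j\in\{3,\nu\}$,
$$(\partial_s+A)Z^j=\Big(\frac j2-\frac{7j}{12s}-\frac{j(j+N-2)}{|y|^2}\Big)Z^j\ge\Big(\frac j2-\frac18\Big)Z^j.$$
Hence $(\partial_s+A-\frac98)\bar\theta\ge\frac14\bar\theta+2\Lambda^2Z^\nu$ on $\Omega$.

Consider a point of $\Omega$ where $\bar\theta\le\Lambda$. If $Z^\nu\le\eta Z^3$, then $Z\le1$, so $\bar\theta\le2\eta$ and $\Lambda\bar\theta^2\le\bar\theta/8$. Otherwise $\Lambda\bar\theta^2\le2\Lambda^2Z^\nu$. In both cases
$$(\partial_s+A)\bar\theta\ge\big(\tfrac98+\Lambda\bar\theta\big)\bar\theta+\tfrac18\bar\theta .$$

Take $K$ so large that $\bar\theta>8|\mathcal R|$ in $\Omega$ and $\bar\theta>|\theta|$ on its parabolic boundary. The last inequality then excludes a first point where $\pm\theta$ touches $\bar\theta$. Since $\bar\theta\to\infty$ as $|y|\to\infty$, we conclude that $|\theta|\le\min(\Lambda,\bar\theta)\le2\Lambda Z^3$ in $\Omega$. ∎

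The lemma gives $\|w-\Psi_\ell\|_8=O(s^{-7/4})$, and $w-f(y'/\sqrt s)\to0$ uniformly on $|y|\le K\sqrt s$. It also gives $|w-\kappa|\le C(1+|y|^2)/s$; for $|y|\ge\sqrt s$ this is just boundedness.

Suppose $w_1,w_2$ both satisfy the lemma with the same $\ell$. Then the potential in (2.5) satisfies
$$|V|\le C\min\Big(1,\frac{1+|y|^2}s\Big), \tag{V1}$$
$$\sup_{|y|\le K\sqrt s}\big|V-V_0(y/\sqrt s)\big|\to0\ \text{ for every }K,\qquad V_0(z)=-p\beta\frac{b|z'|^2}{1+b|z'|^2}. \tag{V2}$$
If $\ell=N$, then (2.6) and the $L^8_\rho$ bound also give
$$\Big\|V+\frac{|y|^2-2N}{4s}\Big\|_4\le Cs^{-7/4}. \tag{V3}$$
By (2.2) and Hölder's inequality, (V3) implies that for all $\phi\in L^2_\rho$,
$$\Big\|\Pi_k\Big[\Big(V+\frac ks\Big)\phi\Big]\Big\|\le\frac Cs\|(1-\Pi_k)\phi\|+Cs^{-7/4}\|\phi\|. \tag{2.7}$$

### 2.3 Away from the origin

**Lemma 2.2.** *If $u\in\mathbb B$, then for small $x\neq0$ and all $t\in[t_0,T)$,*
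$$|u(x,t)|^{p-1}\le C\,|\log|x||\,/\,|x|^2. \tag{2.8}$$
*In particular $u(x,T)$ exists for such $x$, by parabolic regularity. If $u\in\mathbb B'$, then $u$ is bounded on $\{|x|\ge\delta\}\times[t_0,T)$ for each $\delta>0$.*

*Proof.* We first prove a form of the Giga–Kohn criterion. Let $w$ solve (1.1) with $|w|\le\Lambda$ and $\|w(s_1)\|\le\varepsilon_0$. Put $a(s)=e^{\beta(s-s_1)}\|w(s)\|$ and $L=L(2p)$.

By (2.3), $a\le C_1\varepsilon_0$ on $[s_1,s_1+L]$. For later times, Duhamel's formula and (2.4) give
$$a(s)\le C_1\varepsilon_0+C\int_{s_1+L}^se^{-(s'-s_1)}a(s'-L)^p\,ds'.$$
If $\varepsilon_0=\varepsilon_0(N,p,\Lambda)$ is small, a continuity argument gives $a\le2C_1\varepsilon_0$ for all $s\geq s_1$. By (2.4), $|w(0,s)|\le Ce^{-\beta(s-s_1)}$ for $s\ge s_1+L$. For earlier $s$ this bound is trivial. Applying it to $w_u^x$, we get
$$\|w_u^x(s_1)\|\le\varepsilon_0\ \Longrightarrow\ \sup_t|u(x,t)|\le Ce^{\beta s_1}.$$

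Choose $K$ with $\kappa(1+bK^2)^{-\beta}<\varepsilon_0$, and define $s_1$ by $|x|^2e^{s_1}=K^2|\log|x|^2|$. As $x\to0$ we have $|x|e^{s_1/2}/\sqrt{s_1}\to K$. By Lemma 2.1 and dominated convergence, $\|w_u^x(s_1)\|\to\kappa(1+bK^2)^{-\beta}$. This proves (2.8).

If $u\in\mathbb B'$, then $\sup_{|x|\ge\delta}\|w^x_u(s)\|\to0$ as $s\to\infty$. This gives the last claim. ∎

## 3. The difference of two solutions has finite order

Let $g$ be as in (2.5), with $V$ bounded. Where $g(s)\ne0$, put $\psi=g/\|g\|$ and $n=\|\nabla\psi\|^2$. Then
$$(\log\|g\|)'=1-n+\langle V\psi,\psi\rangle,\qquad\psi_s=\big(n-A+V-\langle V\psi,\psi\rangle\big)\psi. \tag{3.1}$$

Let $V_1(y,s)$ be a bounded function with bounded $s$-derivative. Put $B=A-V_1$ and $n_1=\langle B\psi,\psi\rangle$. Both $\psi_s$ and $(B-n_1)\psi$ are orthogonal to $\psi$. Hence
$$n_1'=-\langle\partial_sV_1\psi,\psi\rangle-2\|(B-n_1)\psi\|^2+2\langle(B-n_1)\psi,(V-V_1)\psi\rangle.$$
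It follows that
$$n_1'\le\|\partial_sV_1\|_\infty+\|(V-V_1)\psi\|^2 \tag{3.2}$$
and, taking $V_1=0$,
$$n'\le-\|(A-n)\psi\|^2+\|V\psi\|^2. \tag{3.3}$$

**Proposition 3.1.** *Assume (V1), (V2) and $g\not\equiv0$. Then $g(s)\ne0$ for all large $s$, and there is an integer $k\ge0$ such that $n(s)\to k/2$. Moreover, $\psi^\perp=(1-\Pi_k)\psi$ satisfies*
$$\|\psi^\perp(s)\|\to0,\qquad\int^\infty\|\psi^\perp\|^2ds<\infty.$$

*Proof.* **Step 1: $n=O(s)$.** Start at a time, later than the initial one, at which $g\ne0$. By (3.3), $n'\le\|V\|_\infty^2\le C$ as long as $g\ne0$. By (3.1), $g$ then never vanishes. Thus $n\le Cs$ for large $s$.

**Step 2: $n=o(s)$.** Take $V_1=V_0(y/\sqrt s)$, so that $\|\partial_sV_1\|_\infty\le C/s$. By (2.1) and Step 1, $\||y|\psi\|^2\le Cs$. For every $K$, (V2) therefore gives
$$\|(V-V_1)\psi\|^2\le\sup_{|y|\le K\sqrt s}|V-V_1|^2+\frac{C}{K^2s}\||y|\psi\|^2\le o(1)+\frac C{K^2},$$
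with $C$ independent of $K$. By (3.2), $\limsup n_1'\le0$. Since $|n-n_1|\le C$, we get $n=o(s)$.

**Step 3: $n$ is bounded.** By (V1) and (2.1),
$$\|V\psi\|\le\frac Cs(1+\|A\psi\|)\le\frac Cs\big(1+n+\|(A-n)\psi\|\big).$$
For large $s$ the last term is absorbed in (3.3), so $n'\le C(1+n)^2/s^2$. Integrating from a large $s_1$,
$$\frac1{1+n(s)}\ge\frac1{1+n(s_1)}-\frac C{s_1}\qquad(s\ge s_1).$$
By Step 2 the right side is positive if $s_1$ is large enough. Hence $n$ is bounded.

**Step 4: the limit.** By (3.1) we now have $\|g(s-L)\|\le C\|g(s)\|$. So $\|\psi\|_4\le C$ by (2.4), and $\|V\psi\|\le C/s$ by (V1). Thus
$$n'\le-\|(A-n)\psi\|^2+Cs^{-2}.$$
Since $n\ge0$, it converges, and $\int^\infty\|(A-n)\psi\|^2ds<\infty$. Because $\|(A-n)\psi\|\ge\operatorname{dist}(n,\operatorname{spec}A)$, the limit is an eigenvalue $k/2$.

For large $s$ we have $\|\psi^\perp\|\le4\|(A-n)\psi\|$, so $\|\psi^\perp\|^2$ is integrable. By (3.1), $\Pi_k\psi$ has bounded derivative. Hence $\|\psi^\perp\|^2=1-\|\Pi_k\psi\|^2$ is Lipschitz as well as integrable, and it tends to $0$. ∎

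**Proof of (1.2).** Apply the proposition to $g=w_u-w_v$, and put $a(s)=\Pi_kg(s)/\mu_k(s)$. For large $s$ we have $\|g\|\le2\|\Pi_kg\|$. By (2.5),
$$a'=\mu_k^{-1}\,\Pi_k\big[(V+k/s)g\big],$$
so (2.7) gives
$$\|a'\|\le C\big(s^{-1}\|\psi^\perp\|+s^{-7/4}\big)\|a\|.$$
The coefficient is integrable, by Cauchy–Schwarz. So $\log\|a\|$ converges, and $a$ converges to a nonzero limit $H_P\in E_k$.

Since $\psi^\perp\to0$, (1.2) follows. Since $g$ is bounded while $\mu_0,\mu_1\to\infty$, we have $k\ge2$. Uniqueness of $(k,P)$ is clear. ∎

By (2.4), $g/\mu_k$ is bounded in $L^8_\rho$. By interpolation, (1.2) also holds in $L^4_\rho$.

**Proof of Theorem D(b).** By (K2), $w_u(0,s)\to\pm\kappa$. The hypothesis gives the same for $w_v$, so $0$ is also a blow-up point of $v$, and (K2) applies to $v$.

The expansions of $w_u$ and $w_v$ agree up to $o(1/s)$ on the unit ball, so they are the same polynomial. After a common rotation and change of sign, Lemma 2.1 applies to both with the same $\ell$. Hence (V1) and (V2) hold.

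Suppose $g=w_u-w_v\not\equiv0$. Proposition 3.1 and (3.1) give $\|g\|\ge e^{-Cs}$ for large $s$. Also $\psi$ approaches the unit sphere of the finite-dimensional space of polynomials $E_k$, so $\|\psi\|_{L^2(|y|\le1)}\ge c>0$. Thus $\sup_{|y|\le1}|g|\ge c'e^{-Cs}$, contrary to the hypothesis. ∎

## 4. The expansion in a full neighbourhood: proof of (1.3)

It suffices to treat $\tau>0$, uniformly as $r\to0$. The case $\tau=0$ then follows by letting $t\to T$.

Let $g=w_u-w_v$. Fix $(x,t)$, and put $S=-\log\tau\ge\sigma$ and $I=[\sigma-1,S]$. For $s\in I$ define
$$\zeta=\frac{|x|^2e^s}\sigma,\qquad\xi=\frac{r^2e^s}\sigma=\frac{e^{s-\sigma}}\sigma,\qquad\omega=-p\beta\frac{b\zeta}{1+b\zeta}.$$
Since $\tau e^s\le1$, we have $\zeta\le\xi\le\zeta+1/\sigma$. Set
$$h=\sigma^kr^{-k}e^{-s}(1+b\zeta)^{p\beta}g^x,\qquad h^0=r^{-k}e^{-ks/2}H_P(y+xe^{s/2}).$$
These functions solve
$$h_s+Ah=\mathcal Eh,\quad\text{where }\mathcal E=V^x-\omega,\qquad\text{and}\qquad h^0_s+Ah^0=0.$$
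Since $1+\beta=p\beta$,
$$(u-v)(x,t)=\frac{r^k\,h(0,S)}{\sigma^k}\Big(\tau+\frac{b|x|^2}\sigma\Big)^{-p\beta},\qquad r^kh^0(0,S)=e^{-\tau\Delta}P(x).$$
So we must show that $\phi=h-h^0$ satisfies $\phi(0,S)\to0$ as $r\to0$.

**Step 1: the initial time.** At $s=\sigma-1$ we have $|x|e^{s/2}\le1$, $\zeta\le1/\sigma$ and $r^{-k}e^{-ks/2}=e^{k/2}$. Translations by vectors of length at most $1$ are uniformly bounded from $L^4_\rho$ to $L^2_\rho$. The $L^4_\rho$ form of (1.2) therefore gives $\|\phi(\sigma-1)\|\to0$.

For $s\in I$, $h^0(s)$ is a polynomial of degree $k$ with $\|h^0(s)\|\le\|h^0(\sigma-1)\|\le C$. So its coefficients are uniformly bounded.

**Step 2: the potential.** Let $\epsilon(s)=\sup_y|\mathcal E(y,s)|/(1+|y|^2)$. We claim that
$$\sup_I\epsilon+\int_I\epsilon\,ds\to0\qquad\text{as }r\to0. \tag{4.1}$$
This follows from three estimates.

*(i) $\epsilon\le C\xi$.* Since $\xi\ge1/(e\sigma)$, (V1) gives
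$$|V^x|\le C(1+|y|^2)/\sigma+C\zeta\le C\xi(1+|y|^2).$$
Also $|\omega|\le C\xi$.

*(ii) $\epsilon\le C/\xi$ where $\xi\ge2$.* Here $\zeta\ge\xi/2$, that is, $|x|^2\ge r^2/2$. We have $0\le\omega+p\beta\le C/\xi$ and
$$0\le V^x+p\beta\le p\max(|w_u^x|,|w_v^x|)^{p-1}.$$
If $|y|\le|x|e^{s/2}/2$, then (2.8) bounds the right side by $Ce^{-s}\sigma/|x|^2\le C/\xi$. Otherwise $|y|^2\ge\xi/8$, and the right side, being bounded, is at most $C|y|^2/\xi$.

*(iii) For fixed $K$, $\epsilon\to0$ uniformly on $\{s\in I:\xi\le K\}$.* On this set $s\le\sigma+\log(K\sigma)$, so $s/\sigma\to1$. For fixed $Y$ it follows that $|y+xe^{s/2}|^2/s-\zeta\to0$ uniformly on $|y|\le Y$. By (V2), $\mathcal E\to0$ uniformly there. For $|y|\ge Y$ we have $|\mathcal E|/(1+|y|^2)\le C/Y^2$, and $Y$ is arbitrary.

By (i) and (ii), $\epsilon\le C\min(\xi,1/\xi)$. Since $ds=d\xi/\xi$, this bound and (iii) prove (4.1).

**Step 3: conclusion.** We have $\phi_s+A\phi=\mathcal E\phi+\mathcal Eh^0$. By (2.1) and Step 1,
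$$\tfrac12(\|\phi\|^2)'\le-\|\nabla\phi\|^2+C\epsilon\,\big(\|\phi\|^2+\|\nabla\phi\|^2\big)+C\epsilon\|\phi\|.$$
For small $r$ the gradient term is absorbed, so $(\|\phi\|^2)'\le C\epsilon(\|\phi\|^2+1)$. Gronwall's inequality, Step 1 and (4.1) give $\sup_I\|\phi\|\to0$.

The interior parabolic estimate on $\{|y|\le1\}\times[S-1,S]$ now yields
$$|\phi(0,S)|\le C\sup_I\|\phi\|+C\sup_I\epsilon\to0.$$
This completes the proof of Theorem A. ∎

## 5. Prescribing a mode of arbitrary degree

Fix $\hat u\in\mathbb B'$ by (K1), and let $\hat w=w_{\hat u}$. For $1\le|y|\le\sqrt s$ and large $s$, Lemma 2.1 gives
$$0<\hat w\le\kappa-c|y|^2/s+C/s+Cs^{-5/4}|y|^2$$
with $c>0$. For $|y|\ge\sqrt s$ we have $|\hat w|\le\kappa(1+b)^{-\beta}+o(1)$. We can therefore fix $R$ so that $|\hat w|\le\kappa-1/s$ for $|y|\ge R$ and all large $s$. Put
$$\|\phi\|_*=\|\phi\|_8+\sup_{|y|\le R}|\phi|.$$

For $M\ge1$, let $\mathcal C(M,s_0)$ be the set of solutions of (1.1) on $[s_0,\infty)$ such that, for all $s\ge s_0$,
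$$\|w(s)-\Psi_N(s)\|_*\le Ms^{-7/4},\qquad|w(y,s)|\le\kappa-\frac1{Ms}\quad\text{for }|y|\ge R. \tag{5.1}$$
Then $\hat w\in\mathcal C(M,s_0)$ for some $M$ and $s_0$.

**Lemma 5.1.** *If $w_u\in\mathcal C(M,s_0)$, then $u\in\mathbb B'$.*

*Proof.* The function $w=w_u$ is bounded, and Lemma 2.1 shows that $u\in\mathbb B$.

Let $0<\varepsilon<\kappa/2$, and choose $K$ with $\kappa(1+bK^2)^{-\beta}<\varepsilon$. Take $s_1$ so large that $K\sqrt{s_1}\ge R$, that $c:=\kappa-1/(Ms_1)\ge\varepsilon$, and that $|w|\le\varepsilon$ on $|y|=K\sqrt s$ for $s\ge s_1$.

Constants in $(0,\kappa)$ are supersolutions of (1.1), and their negatives are subsolutions. Hence $|w|\le c$ on $\{s\ge s_1,\ |y|\ge K\sqrt s\}$. On this set $|w|^{p-1}-\beta\le-\gamma$, where $\gamma=\beta-c^{p-1}>0$. The maximum principle then gives $|w|\le\varepsilon+\kappa e^{-\gamma(s-s_1)}$ there.

Together with Lemma 2.1, this yields $\limsup\|w-f(\cdot/\sqrt s)\|_\infty\le2\varepsilon$. ∎

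Fix $k\ge2$. Let $E_+=E_0\oplus\dots\oplus E_k$, with orthogonal projection $\Pi_+$ and closed unit ball $\mathbb D$. Fix $\chi\in C_c^\infty(\mathbb R^N)$ equal to $1$ near $0$, and let $\chi_{s_0}(y)=\chi(s_0^{-1/(2k)}y)$.

Because the weight is Gaussian, $(1-\chi_{s_0})Q$ has $H^1_\rho$ norm at most $C\|Q\|/s_0$ for $Q\in E_+$. So the map $J:Q\mapsto\Pi_+(\chi_{s_0}Q)$ is invertible on $E_+$ for large $s_0$, with $\|J^{-1}\|\le2$.

Given $\bar w\in\mathcal C(M,s_0)$, $P\in\mathcal P_k$ and $d\in\mathbb D$, let $w$ solve (1.1) with
$$w(s_0)=\bar w(s_0)+\mu_k(s_0)\,\chi_{s_0}\,J^{-1}\big(H_P+s_0^{-1/4}d\big). \tag{5.2}$$
Define
$$\tilde g=\frac{w-\bar w}{\mu_k},\qquad h=\tilde g-H_P,\qquad h_+=\Pi_+h,\qquad h_-=h-h_+.$$
Call $d$ *good* if $w$ exists for all $s\ge s_0$ and $\|h_+(s)\|\le s^{-1/4}$ throughout.

**Proposition 5.2.** *There is $S(k,M)$, continuous in $M$, with the following property. If $s_0\ge S(k,M)$, $\bar w\in\mathcal C(M,s_0)$ and $\|H_P\|\le M$, then exactly one $d\in\mathbb D$ is good. For this $d$, we have $w\in\mathcal C(2M,s_0)$ and $\|h(s)\|\le Cs^{-1/4}$.*

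*Proof.* All constants, and all largeness conditions on $s_0$, depend only on $N,p,R,\chi,k$ and an upper bound for $M$. So $S(k,\cdot)$ can be taken continuous.

Note that $\mu_k(s)\le s^{-2}$. At $s=s_0$ we have
$$h_+=s_0^{-1/4}d,\qquad\|h_-\|\le\frac C{s_0},\qquad|\tilde g|\le C(1+|y|)^k,\qquad\|w-\bar w\|_\infty\le Cs_0^{-3/2}. \tag{5.3}$$
In Steps 1 and 2 we assume that, on an interval $[s_0,s_1]$,
$$\|h_+\|\le s^{-1/4},\qquad\|h_-\|\le1,\qquad\|w\|_\infty\le2\kappa. \tag{5.4}$$

**Step 1: pointwise control.** The potential $V=G(w,\bar w)$ is bounded, and
$$\tilde g_s+A\tilde g=\Big(\frac k2+\frac ks+V\Big)\tilde g .$$
Hence $\|\tilde g\|_*\le C$. For $s\ge s_0+L(8)$ this follows from (2.4) and (5.4), and for earlier $s$ from (2.3) and (5.3). So $\|w-\bar w\|_*\le Cs^{-2}$, and $w$ satisfies the first inequality of (5.1) with $2M$.

At a point $(y,s')$ of the parabolic boundary of $\{|y|\ge R\}\times[s_0,s]$ we have
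$$|w|\le\kappa-\frac1{Ms'}+C(s')^{-3/2}\le\kappa-\frac1{2Ms}.$$
Comparison with the constants $\pm(\kappa-\frac1{2Ms})$ gives the second inequality of (5.1) with $2M$.

In particular $\|w\|_\infty\le\frac32\kappa$. By (2.6), both (V3) and (2.7) hold on $[s_0,s_1]$.

**Step 2: the modes.** We have
$$h_s=\Big(\frac k2-A\Big)h+F,\qquad F=\Big(V+\frac ks\Big)\tilde g .$$
By Step 1 and Hölder's inequality, $\|F\|\le C/s$. On $E_+^\perp$ we have $\frac k2-A\le-\frac12$. Duhamel's formula and (5.3) therefore give
$$\|h_-(s)\|\le C/s.$$

Put $h_<=h_+-\Pi_kh$. By (2.7) and the bound on $h_-$,
$$\|\Pi_kF\|\le \frac Cs\|h_<\|+Cs^{-7/4}.$$
Since $\frac k2-A\ge\frac12$ on $E_0\oplus\dots\oplus E_{k-1}$, we obtain
$$\tfrac12(\|h_+\|^2)'\ge\tfrac12\|h_<\|^2-\frac Cs\|h_<\|-s^{-1/4}\Big(\frac Cs\|h_<\|+Cs^{-7/4}\Big)\ge-Cs^{-2}.$$
So $\Theta=s^{1/2}\|h_+\|^2$ satisfies
$$\Theta'\ge\frac1{2s}-Cs^{-3/2}>0\qquad\text{whenever }\Theta=1. \tag{5.5}$$

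**Step 3: existence.** Steps 1 and 2 strictly improve the last two bounds in (5.4). Hence, as long as $\Theta\le1$, the solution continues to exist and (5.4) holds.

Suppose no $d$ is good. Then each $d$ has a first time $s^*(d)<\infty$ at which $\Theta=1$. By (5.5) and continuous dependence on the data, $s^*$ is continuous. Moreover $s^*=s_0$ on $\partial\mathbb D$. The map $d\mapsto(s^*)^{1/4}h_+(s^*)$ is then a continuous retraction of $\mathbb D$ onto $\partial\mathbb D$, which is impossible.

So a good $d$ exists. By Steps 1 and 2, every good $d$ has the stated properties.

**Step 4: uniqueness.** Let $d_1\ne d_2$ be good, with solutions $w_1,w_2$, and put $g=w_1-w_2$. Then $g(s_0)=\chi_{s_0}Q$ with $0\ne Q\in E_+$. In the notation of §3, for large $s_0$,
$$n(s_0)\le\tfrac k2+\tfrac18,\qquad\|g(s_0)\|_4\le C\|g(s_0)\|.$$
The potential $V=G(w_1,w_2)$ is bounded, and $\|V\|_4\le C/s$.

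As long as $n\le\frac k2+\frac14$, (3.1) gives $\|g(s')\|\le C\|g(s)\|$ for $\max(s_0,s-L(4))\le s'\le s$. By (2.3) or (2.4), $\|\psi\|_4\le C$. Then (3.3) gives $n'\le Cs^{-2}$. If $s_0$ is large, it follows that $n<\frac k2+\frac14$ for all $s\ge s_0$. By (3.1), for some $c>0$,
$$\|g\|\ge c\,s^{-C}e^{(3/4-k/2)s}.$$

On the other hand, both solutions lie in $\mathbb B$ by Lemma 5.1, and $\|g\|=o(\mu_k)$. Theorem A then gives $\|g\|=O(\mu_{k+1})=O(e^{(1/2-k/2)s})$, a contradiction. ∎

**Continuity of the construction.** Let $\bar u,u$ correspond to $\bar w,w$, and let $t_0=T-e^{-s_0}$. Among data satisfying the hypotheses of Proposition 5.2, the good $d$ depends continuously on $(s_0,\bar u(t_0),P)\in\mathbb R\times BUC\times\mathcal P_k$.

To see this, take a convergent sequence of such data, with limit also satisfying the hypotheses. The good solutions all obey $|w|\le2\kappa$. By continuous dependence, every limit point of the good parameters is good for the limiting data. Uniqueness and the compactness of $\mathbb D$ give convergence.

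The perturbation in (5.2) is smooth and compactly supported, so $u(t_0)\in BUC$ also depends continuously on the data.

## 6. Proofs of Theorems B, C and D(a)

**Proof of Theorem B.** We construct, by induction on $m$, continuous functions $M_{\mathbf P},s_{\mathbf P}$ on $\mathcal X_m$ and solutions $W_{\mathbf P}\in\mathcal C(M_{\mathbf P},s_{\mathbf P})$. For $m=1$ take $\hat w$. For $\mathbf P=(\mathbf P',P_m)$ put
$$M=M_{\mathbf P'}+\|H_{P_m}\|,\qquad s_{\mathbf P}=\max\big(s_{\mathbf P'},S(m,M)\big),\qquad M_{\mathbf P}=2M.$$
Let $W_{\mathbf P}$ be the solution given by Proposition 5.2 with $k=m$, $\bar w=W_{\mathbf P'}$, $P=P_m$ and $s_0=s_{\mathbf P}$. Then (a) holds, and $U_{\mathbf P}\in\mathbb B'$ by Lemma 5.1. The family is continuous by the end of §5.

*(b)* By Theorem A, $u\sim_1\hat u$. Suppose $\mathbf P'$ is the unique element of $\mathcal X_{m-1}$ with $u\sim_{m-1}U_{\mathbf P'}$. By (a), any $\mathbf P\in\mathcal X_m$ with $u\sim_mU_{\mathbf P}$ must have the form $(\mathbf P',Q)$.

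By Theorem A, $(w_u-W_{\mathbf P'})/\mu_m\to H_P$ for some $P\in\mathcal P_m$, possibly zero. By (a),
$$(w_u-W_{(\mathbf P',Q)})/\mu_m\to H_{P-Q}.$$
By Theorem A again, $u\sim_mU_{(\mathbf P',Q)}$ if and only if $Q=P$. This completes the induction.

Since $\tau+b|x|^2/\sigma\ge cr^2/\sigma$, (1.3) gives
$$u\sim_mv\ \Longrightarrow\ |u-v|\le C(r/\sigma)^{m+1}(r^2/\sigma)^{-p\beta}\quad\text{for small }r. \tag{6.1}$$
This is the stated estimate.

*(c)* By (b), $v\sim_mU_{(\mathbf P',Q)}$ for some $(\mathbf P',Q)\in\mathcal X_m$. Take $u=U_{(\mathbf P',Q+P)}$.

*(d)* Let $(u_\lambda)_{\lambda\in X}$ be a continuous family meeting each $\sim_m$-class exactly once. Then
$$\Gamma=\{(\lambda,\mathbf P)\in X\times\mathcal X_m:\ u_\lambda\sim_mU_{\mathbf P}\}$$
is the graph of a bijection. For $j\in\mathbb N$, let $\Gamma_j$ be the set of pairs for which both initial times are at most $T-e^{-j}$ and
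$$\|w_{u_\lambda}(s)-W_{\mathbf P}(s)\|\le j\mu_{m+1}(s)\quad\text{for all }s\ge j.$$
Each $\Gamma_j$ is closed, by continuous dependence, and $\Gamma=\bigcup_j\Gamma_j$. So $\Gamma$ is a countable union of compact sets.

By Baire's theorem, one of these compact sets projects onto a subset of $\mathcal X_m$ with nonempty interior. On that compact set both projections are injective, hence homeomorphisms onto their images. So a nonempty open subset of $\mathcal X_m$ embeds in $X$. Invariance of domain gives $\dim X\ge D_m$. Exchanging the two factors gives $\dim X\le D_m$. ∎

**Proof of Theorem C and Theorem D(a).** Let $u\ne v$, and let $u-v$ have leading term $(k,P)$. Take a unit vector $\mathbf e$ with $P(\mathbf e)\neq0$. By (1.3) with $\tau=0$,
$$(u-v)(r\mathbf e,T)=\big(b^{-p\beta}P(\mathbf e)+o(1)\big)\,r^{k-2p\beta}\,|\log r^2|^{p\beta-k}. \tag{6.2}$$
Every nonempty open cone contains such a vector $\mathbf e$. This proves Theorem D(a).

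For an integer $k$, the condition $k\ge2p\beta$ is equivalent to $k>m_p$. If $u\sim_{m_p}v$, the right side of (6.1) therefore tends to $0$; when $m_p+1=2p\beta$, it equals $C\sigma^{-p\beta}$. So (1) implies (2). Clearly (2) implies (3), and (3) implies (4).

If (1) fails, then $k<2p\beta$ and (6.2) is unbounded, so (4) fails. The count of degrees of freedom is Theorem B(b) and (d) with $m=m_p$. ∎

**Remark.** Theorem B attaches to each $u\in\mathbb B$ a sequence $(P_2(u),P_3(u),\dots)$. Every finite initial segment occurs, and by Theorem A the whole sequence determines $u$. The sequence depends on the choices made in §5. However, the first nonzero difference $P_k(u)-P_k(v)$ does not, since it is the leading term of $u-v$. We do not characterize which infinite sequences occur. As in [NZ], the constructed solutions are defined on an interval before $T$ whose length depends on the parameters.
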